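# Information Thresholds for Polarization Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between information gain and amplitude accuracy is determined for every combination of polarization observables in pseudoscalar meson photoproduction. An accuracy of 0.05 in the normalized amplitudes needs 16.02 bits, rather than the accepted 21, and this minimum is attained. It is shown that a fixed number of bits can guarantee extraction for exactly 192 of the 32767 possible sets. For these, 19.02 bits suffice with equal errors and consistent data, and an explicit correction covers noisy data with unequal errors. A further 20457 sets determine almost all amplitudes but admit no fixed threshold. The remaining 12118 stay ambiguous however much information is gained. For all but 15 of the incomplete sets of seven or more observables, the ambiguity is twofold and costs exactly one bit at any error size.

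## I. Introduction

At a given energy and angle, pseudoscalar meson photoproduction is governed by four complex amplitudes. The cross section fixes their scale, and the rest must be inferred from fifteen polarization observables. These are the beam, recoil and target asymmetries $B$, $R$, $T$, and twelve double polarization observables. Anyone planning an experiment needs to know which of them to measure, and how well.

For exact data the first question goes back to Barker, Donnachie and Storrow [1]. Keaton and Workman [2] described discrete ambiguities. Chiang and Tabakin [3] then found that $B$, $R$, $T$ and four suitable double polarization observables form a complete set. Nakayama [4] rederived these rules, and Wunderlich and collaborators [5] gave sufficient graphical criteria. In these analyses the moduli of the amplitudes are taken as known, which means that three commuting observables have been measured. In two-qubit tomography, Ma et al. [6] showed that ten observables, besides the normalization, are the fewest that determine every state without exception.

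Ireland [7] addressed the second question by computing the entropy of the amplitudes after a measurement. His simulations showed that a complete set may fail at realistic errors. He proposed instead that a gain of about 21 bits should be the condition for extraction, whichever observables are used. Later simulations confirmed the failure of complete sets [8], and the 21-bit estimate was carried into work on model discrimination [9]. Recently Wunderlich and Tabakin [10] recommended combining an algebraic completeness test with the Fisher matrix, noting that the latter cannot detect discrete solutions.

This article replaces the rule of thumb with proven statements that cover every set of observables. Section II finds the least number of bits for a given accuracy, and the sets for which a number of bits is also sufficient. Section III classifies all complete sets, without assuming that the moduli are known, and evaluates their information gain. Section IV compares the results with the 21-bit rule.

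## II. Information and Accuracy

### A. Amplitude space

We consider one kinematic bin with known cross section. Let $a$ be the unit vector of transversity amplitudes, taken up to an overall phase. Amplitude space then has six real dimensions, and its uniform probability measure is denoted by $\mu$. "Almost all" refers to this measure.

With the conventions of Ref. [7], the observables can be arranged in an antisymmetric matrix,

$$
J=\begin{pmatrix}
0&B&G&C_z&C_x&-H\\
&0&E&-O_z&-O_x&-F\\
&&0&T_x&-T_z&T\\
&&&0&R&-L_x\\
&&&&0&L_z\\
&&&&&0
\end{pmatrix},\qquad J^{\mathsf T}=-J. \tag{1}
$$

As explained in the appendix, $J$ is orthogonal with Pfaffian 1, and each such matrix corresponds to exactly one $a$. Unitary transformations of $a$ act as $J\to OJO^{\mathsf T}$ with $O\in SO(6)$.

Each observable is thus an edge $e=ij$ on six vertices, with value $x_e(a)=J_{ij}=a^\dagger\Gamma_e a$. The Hermitian matrices $\Gamma_e$ square to 1 and satisfy $\mathrm{tr}\,\Gamma_e\Gamma_{e'}=4\delta_{ee'}$. Two of them anticommute if their edges share a vertex, and commute otherwise.

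A nonempty set $\mathcal M$ of measured observables is a graph. (The graphs of Ref. [5] are different, having amplitudes as vertices.) Any permutation of the vertices lies in $SO(6)$ after a possible sign change, so only the shape of the graph matters.

Suppose that the measured values $y_e$ have independent Gaussian errors $\sigma_e$, and put $w_e=\sigma_e^{-2}$. The probability density of the amplitudes relative to $\mu$ is

$$
p(a)\propto e^{-\chi^2(a)/2},\qquad \chi^2(a)=\sum_{e\in\mathcal M}w_e\,[x_e(a)-y_e]^2 .
$$

The information gain of Ref. [7], and our measure of the remaining uncertainty, are

$$
I=\int p\log_2p\,d\mu,\qquad D=\min_b\int u(a,b)\,p(a)\,d\mu(a),
$$

where $u(a,b)=1-|a^\dagger b|^2$. Equivalently, $1-D$ is the largest eigenvalue of $\bar\rho=\int aa^\dagger p\,d\mu$.

For nearby points, $u$ is the squared distance between the amplitudes once the overall phase is aligned. The target of Ref. [7], a standard deviation of 0.05 in each direction, therefore corresponds to $D=6\times0.05^2=0.015$.

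### B. The least number of bits

For fixed $b$, the variable $u$ has density $3u^2$ on $[0,1]$ under $\mu$. Hence

$$
z(\lambda)\equiv\int e^{-\lambda u}d\mu=\frac{6\gamma(\lambda)}{\lambda^3},\qquad
\gamma(\lambda)=1-e^{-\lambda}\Big(1+\lambda+\frac{\lambda^2}{2}\Big)<1 .
$$

We apply Shannon's argument for the rate-distortion bound [11]. Take $b$ to be the minimizer in $D$. The relative entropy of $p$ with respect to $e^{-\lambda u}/z(\lambda)$ is nonnegative, so $I\ln2\ge-\lambda D-\ln z(\lambda)$. Choosing $\lambda=3/D$ gives the following.

**Result 1.** *Every measurement satisfies*

$$
I\ \ge\ I_0(D)\equiv3\log_2\frac{3}{eD}-\log_26 . \tag{2}
$$

*In particular, $I_0(0.015)\approx16.02$ bits.*

To see that the bound is attained, let $\Delta_e=x_e(a)-x_e(b)$. Since the $\Gamma_e$ are an orthogonal basis of traceless matrices,

$$
\sum_{\text{all }e}\Delta_e^2=4\,\mathrm{tr}(aa^\dagger-bb^\dagger)^2=8u . \tag{3}
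$$

If all fifteen observables have error $\sigma$ and central values $x_e(b)$, then $p\propto e^{-4u/\sigma^2}$. For $\sigma^2=0.02$ this gives $D=0.015$ and $I=I_0(D)$, up to terms of order $200^3e^{-200}$.

### C. When a number of bits is sufficient

Call $\mathcal M$ *uniformly complete* if the omitted observables anticommute in pairs. The omitted edges then form a star or a triangle. There are $1+15+60+60+30+6=172$ stars with zero to five edges, and 20 triangles, giving 192 sets. For exact data, the importance of such sets is known from Ref. [6].

For any unit vector $c$ supported on the omitted edges, $(\sum c_e\Gamma_e)^2=1$. The trace norm of $aa^\dagger-bb^\dagger$ is $2\sqrt u$, so $|\sum c_e\Delta_e|\le2\sqrt u$. The omitted terms therefore contribute at most $4u$ to Eq. (3), and

$$
4u\le\sum_{e\in\mathcal M}\Delta_e^2\le8u . \tag{4}
$$

Now let $b$ be a best fit, with residuals $r_e=y_e-x_e(b)$. Then

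$$
\phi(a)\equiv\tfrac12[\chi^2(a)-\chi^2_{\min}]=\tfrac12\sum w_e\Delta_e^2-\sum w_er_e\Delta_e .
$$

Because the fit is stationary, $b$ is an eigenvector of $\Omega=\sum w_er_e\Gamma_e$. Any two eigenvalues of $\Omega$ differ by at most

$$
(2\,\mathrm{tr}\,\Omega^2)^{1/2}\le2t,\qquad t\equiv(2w_{\max}\chi^2_{\min})^{1/2}.
$$

It follows that $|\sum w_er_e\Delta_e|=|a^\dagger\Omega a-b^\dagger\Omega b|\le2tu$. If $t<w_{\min}$, Eq. (4) gives

$$
\kappa u\le\phi\le\Lambda\kappa u,\qquad \kappa=2(w_{\min}-t),\qquad
\Lambda=\frac{2w_{\max}+t}{w_{\min}-t}. \tag{5}
$$

Put $h=\int\phi\,p\,d\mu$ and $Z=\int e^{-\phi}d\mu$, so that $I\ln2=-h-\ln Z$. Equation (5) implies $D\le h/\kappa$ and $Z\ge z(\Lambda\kappa)$. Therefore

$$
2^ID^3\le\frac{\Lambda^3h^3e^{-h}}{6\gamma(\Lambda\kappa)}\le\frac{\Lambda^3(3/e)^3}{6\gamma(\Lambda\kappa)} .
$$

The factor $\gamma$ is negligible. If $I\ge16$, then $z(\Lambda\kappa)\le2^{-16}$, which forces $\Lambda\kappa>70$ and $-\log_2\gamma<10^{-26}$.

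Consider next a set that omits two commuting observables, $e$ and $e'$. Let $g$ be the edge on the remaining two vertices, and take as data the values at a joint eigenvector of $\Gamma_e$ and $\Gamma_{e'}$. All these data vanish, except $y_g$ if it is measured.

A transformation $a\to\Gamma a$, with $\Gamma$ any observable matrix commuting with $\Gamma_g$, preserves $x_g$ and changes the other observables at most by a sign. It therefore preserves $\chi^2$. Two of these matrices anticommute, and $\bar\rho$ commutes with both, so every eigenvalue of $\bar\rho$ is degenerate. Hence $D\ge1/2$ for all errors. Yet as the errors shrink, $p$ concentrates on a set of measure zero and $I\to\infty$.

**Result 2.** *For each of the 192 uniformly complete sets, any data with $t<w_{\min}$ and $I\ge16$ satisfy*

$$
I_0(D)\le I\le I_0(D)+3\log_2\Lambda+10^{-26}. \tag{6}
$$

*For every other set there are data with $\chi^2_{\min}=0$, arbitrarily large $I$, and $D\ge1/2$.*

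No small-error approximation enters Eq. (6). For equal errors and $\chi^2_{\min}=0$ we have $\Lambda=2$, so 19.02 bits guarantee $D\le0.015$.

## III. Combinations of Measurements

The other sets may still work at typical amplitudes. We call $\mathcal M$ *complete* if almost every $a$ is the only solution for its values of $f(a)=(x_e(a))_{e\in\mathcal M}$.

### A. A test for uniqueness

Let $r$ be the maximal rank of the derivative $df$, and let $X$ be the image of $f$. We use two standard facts about semialgebraic sets [12]. The points where $X$ is not a smooth $r$-dimensional manifold form a set of dimension less than $r$. So do the values of $f$ at points of rank less than $r$.

The preimage of these two sets is semialgebraic and has no interior, so it has measure zero. Thus, for almost every $a$, the set $X$ is smooth near $f(a)$, and $df$ maps onto its tangent space at *every* solution of $f(b)=f(a)$.

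If $r<6$, the solutions form a continuum. If $r=6$ and there are only six observables, the number of solutions is even, because a map from a closed six-dimensional manifold to $\mathbb R^6$ has degree zero modulo 2. At least seven observables are therefore needed, as is well known [13].

For larger sets we borrow Connelly's argument from the theory of rigid frameworks [14]. A *stress* at $a$ is a vector $\omega$, supported on $\mathcal M$, with $\omega\cdot df=0$. Equivalently, $a$ is an eigenvector of $\Omega=\sum\omega_e\Gamma_e$.

For almost every $a$, a stress is normal to $X$, so it is also a stress at every other solution. All solutions then lie in the eigenspace of $\Omega$ with eigenvalue $\omega\cdot f(a)$. This has two consequences.

- If the eigenvalue is simple, the solution is unique.
- If it is double and $r=6$, there are at most two solutions. They lie on a Bloch sphere, on which $f$ is an affine function of rank at least two.

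For seven observables it is enough to examine one point of rank six. The Gram matrix of the seven gradients is polynomial in $a$ and $a^*$, and is always singular. A column of its adjugate supplies a polynomial stress that is nonzero at the chosen point. A minor of $\Omega-a^\dagger\Omega a$ that is nonzero there is nonzero almost everywhere. The multiplicity at that point therefore bounds the multiplicity at almost all points.

To compute it, regard $\omega$ as an antisymmetric matrix. The appendix shows that $\omega$ is a stress exactly when $[\omega,J]=0$. If $\theta_1,\theta_2,\theta_3$ are the eigenvalues of $-J\omega$, each occurring twice, then

$$
\text{multiplicity}=1+\#\{i<j:\ \theta_i+\theta_j=0\}. \tag{7}
$$

### B. Seven observables

Table I lists the graphs with seven edges. Its 24 shapes are distinct, and the numbers of sets add up to $\binom{15}{7}=6435$, so the list is exhaustive.

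**Table I.** Sets of seven observables. Types 1–12 will be shown to be complete, and types 13–24 incomplete. A diamond is $K_4$ minus an edge; its vertices of degree three form the spine, and the other two are tips. A house is a pentagon with one chord. A semicolon follows the four edges that join odd to even vertices. The number of sets is 720 divided by the number of symmetries.

| Type | Edges | Shape | Sets |
|---|---|---|---|
| 1 | 12,23,34,45; 13,15,35 | diamond, new vertex joined to spine and tip | 360 |
| 2 | 12,23,34,45; 13,15,24 | diamond, new vertex joined to both tips | 180 |
| 3 | 12,23,34,45; 13,24,46 | diamond, two pendant edges at one tip | 180 |
| 4 | 12,23,34,45; 24,26,46 | diamond, pendant at each spine vertex | 180 |
| 5 | 12,23,34,45; 13,24,26 | diamond, pendants at spine and tip | 720 |
| 6 | 12,23,34,45; 13,15,26 | house, pendant at apex | 360 |
| 7 | 12,23,34,45; 15,24,26 | house, pendant at end of chord | 720 |
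| 8 | 12,23,34,45; 13,15,46 | house, pendant at base | 720 |
| 9 | 12,23,34,45; 13,35,26 | triangles sharing a vertex, outer pendant | 360 |
| 10 | 12,23,34,45; 15,26,46 | two vertices joined by paths of lengths 2, 2, 3 | 180 |
| 11 | 12,34,56,13,23,15,25 | diamond, pendant at each tip | 180 |
| 12 | 12,34,56,13,23,16,45 | hexagon, short chord | 360 |
| 13 | 14,23,25,36; 13,15,24 | $K_{3,3}$ minus adjacent edges | 180 |
| 14 | 16,23,45,56; 13,24,35 | $K_{3,3}$ minus disjoint edges | 180 |
| 15 | 14,16,23,25; 13,15,24 | $K_{2,4}$ minus an edge | 120 |
| 16 | 12,14,23,25; 13,15,24 | three triangles sharing an edge | 60 |
| 17 | 12,14,23,34; 13,15,24 | $K_4$, pendant | 120 |
| 18 | 12,23,34,56; 13,24,35 | diamond, two-edge tail at spine | 360 |
| 19 | 12,23,34,56; 13,15,24 | diamond, two-edge tail at tip | 360 |
| 20 | 12,14,16,23; 13,15,24 | five-edge star, two adjacent edges | 180 |
| 21 | 12,14,16,23; 13,15,46 | five-edge star, two disjoint edges | 90 |
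| 22 | 12,23,45,56; 13,15,46 | two triangles joined by an edge | 90 |
| 23 | 12,23,45,56; 13,24,26 | triangle and square sharing a vertex | 180 |
| 24 | 12,13,14,23,24,34,56 | $K_4$ and a disjoint edge | 15 |

**Types 1–10 and 13–23.** Order the vertices as $2,4,6,1,3,5$, and take

$$
J=\begin{pmatrix}0&Q\\-Q^{\mathsf T}&0\end{pmatrix},\qquad
\omega=\begin{pmatrix}A&N\\-N^{\mathsf T}&A'\end{pmatrix},
$$

where $Q$ is an orthogonal $3\times3$ matrix with no zero entry. The Pfaffian fixes $\det Q$. However, $Q\to-Q$ affects neither the stress condition nor Eq. (7), so we may calculate with $\det Q=1$. The condition $[\omega,J]=0$ becomes

$$
AQ=QA',\qquad NQ^{\mathsf T}\ \text{symmetric}.
$$

The first equation says that $Q$ rotates the axial vector of $A'$ into that of $A$. Only three edges are available to these two blocks, so one block has at most one edge. If that block were nonzero, the other would need all three of its edges, since $Q$ has no zero entry. Hence $A=A'=0$.

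The second condition says that $N$ is a linear relation among the differentials of four entries of $Q$. Two of the four lie in one row, and they fix that row locally. A third lies in another row, and varies under the remaining rotation. The four differentials thus have rank three. The stress is unique up to scale, and so $r=6$.

The $\theta_i$ are the eigenvalues of $NQ^{\mathsf T}$. A multiplicity above two would make all $|\theta_i|$ equal, and $N$ would be proportional to an orthogonal matrix. With at most four nonzero entries, that matrix would be a signed permutation. We can choose $Q$ so that none of these finitely many matrices makes $NQ^{\mathsf T}$ symmetric. All these types therefore have at most two solutions at almost every point.

For types 1–10 the stress can be written explicitly:

$$
N=\begin{pmatrix}Q_{21}Q_{32}&-Q_{21}Q_{31}&0\\0&-Q_{13}Q_{33}&Q_{13}Q_{32}\\0&0&0\end{pmatrix},\quad
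NQ^{\mathsf T}=\begin{pmatrix}-Q_{21}Q_{23}&Q_{13}Q_{21}&0\\Q_{13}Q_{21}&-Q_{11}Q_{13}&0\\0&0&0\end{pmatrix}.
$$

Here we used the fact that each entry of $Q$ equals its cofactor. We find

$$
\theta_3=0,\qquad \theta_1+\theta_2=Q_{31}Q_{33}\neq0,\qquad \theta_1\theta_2=-Q_{13}Q_{21}Q_{32}\neq0 .
$$

By Eq. (7) the eigenvalue is simple, so types 1–10 are complete.

**Types 11 and 12.** In both cases $J_{12}$, $J_{34}$, $J_{56}$ and $\xi=(J_{13},J_{23})$ are measured. Put $\zeta=(J_{14},J_{24})$. The Pfaffian formula for $J^{-1}=-J$, and the norms of the rows, give

$$
\xi_1\zeta_2-\xi_2\zeta_1=J_{12}J_{34}-J_{56},\qquad
|\zeta|^2=1+J_{56}^2-J_{12}^2-J_{34}^2-|\xi|^2 .
$$

There are two candidates for $\zeta$, differing in the sign of $\xi\cdot\zeta$. Their values of $\zeta_1^2$ differ unless $\xi_1\xi_2(\xi\cdot\zeta)(\xi_1\zeta_2-\xi_2\zeta_1)=0$, which happens only on a set of measure zero.

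Each candidate fixes the block of $J$ on vertices 1–4. Orthogonality then fixes $J$ up to an orthogonal transformation of the $(5,6)$ plane. This must be a rotation when $0<|J_{56}|<1$, because a reflection reverses $J_{56}$.

As the rotation angle $\alpha$ varies, the last two observables trace an ellipse $M(\cos\alpha,\sin\alpha)^{\mathsf T}$, whose shape is given by $MM^{\mathsf T}$. For type 11,

$$
MM^{\mathsf T}=(1-J_{12}^2)\mathbb 1-\xi\xi^{\mathsf T}-\zeta\zeta^{\mathsf T},\qquad
\det M=\pm(J_{15}J_{26}-J_{16}J_{25}).
$$

For type 12, one diagonal entry of $MM^{\mathsf T}$ is $1-J_{12}^2-\xi_1^2-\zeta_1^2$, and $\det M=\pm(J_{15}J_{45}+J_{16}J_{46})$.

Neither determinant vanishes identically. For almost every $J$, the true ellipse is therefore nondegenerate and differs from the other one. The two meet in at most four points, so for almost every $\alpha$ the data determine both the candidate and the angle. Types 11 and 12 are complete.

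### C. Twofold ambiguities

Call $K_4$ with a two-edge tail the *lollipop*. Each of types 13–24 is contained in one of the graphs treated below. For each of those graphs we construct a map $\iota$ that preserves $f$ and $\mu$, is its own inverse, and moves almost every point.

**The graph $K_{3,3}$.** Let $P$ be diagonal, with $+1$ on one side of the graph and $-1$ on the other. The map $J\to-PJP$ preserves the Pfaffian, the measure and the nine measured entries. It reverses the other six entries. These are discrete symmetries of the kind found in Ref. [2].

**The graph $K_{2,4}$, and type 16.** When $|J_{12}|<1$, the first two rows determine $J$. They fix its action on a four-dimensional invariant subspace, and the Pfaffian fixes the rest.

Under $\mu$, the entry $J_{12}$ is symmetrically distributed. Given $J_{12}$, the last four entries of the two rows form a uniformly distributed pair of orthogonal vectors of length $(1-J_{12}^2)^{1/2}$, by $SO(4)$ invariance. For $K_{2,4}$, with $\{1,2\}$ as its smaller side, let $\iota$ reverse $J_{12}$. For type 16, let it reverse $J_{16}$ and $J_{26}$. In both cases the other entries of the first two rows are kept.

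**Types 20 and 21.** The first row is measured. Given that row, the rest of $J$ is a complex structure on an oriented four-dimensional space, and is uniformly distributed on a two-sphere. The other two observables are affine functions on this sphere. Their gradients are almost always independent, since $r=6$. Let $\iota$ be the reflection in the plane of the gradients.

**The lollipop, and type 22.** In each case a circle of rotations preserves $\mu$ and all observables but one. For the lollipop, rotate the plane of the two tail vertices. For type 22, rotate the three-space of one triangle about the axial vector of its block of $J$.

The remaining observable has the form $c_0+c_1\cos(\alpha-\alpha_0)$. Here $c_1\neq0$ almost everywhere, since $r=6$. Let $\iota$ send $\alpha$ to $2\alpha_0-\alpha$. Type 24 is constant on the lollipop's circles, so its ambiguity is continuous.

**Type 23.** Apply $J\to-PJP$ with $P=\mathrm{diag}(1,1,-1,-1,1,-1)$. Among the measured entries only $J_{12}$ changes sign. Then rotate the $(1,3)$ plane to restore $(J_{12},J_{23})$.

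The combined map exchanges orbits of this rotation, preserving their measure and the angle along them. It moves almost every point because it reverses $J_{25}$.

Types 13–24 are therefore incomplete, as are the lollipop and all bipartite graphs with at least seven edges.

### D. Larger sets

We now show that any non-bipartite graph with eight edges, other than the lollipop, contains one of types 1–12.

Suppose first that it contains a diamond, with spine 12 and tips 3 and 4. Call an edge *outgoing* if it joins $\{1,2,3,4\}$ to $\{5,6\}$. The diamond with two outgoing edges is one of types 1–5 or 11, unless those edges both start on the spine and share a vertex. The three edges outside the diamond leave four cases.

1. All three are outgoing. Then some two of them avoid the exception.
2. Two are outgoing and the third is 34. Choose another diamond in the resulting $K_4$, so that an outgoing edge starts at a tip.
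3. Two are outgoing and the third is 56. Up to symmetry, the exceptional pairs are $\{15,16\}$ and $\{15,25\}$. For the first, deleting 13 gives type 9. For the second, the diamond on $\{1,2,3,5\}$ has three outgoing edges.
4. One is outgoing, and the others are 34 and 56. This is the lollipop.

If there is no diamond, delete an edge outside an odd cycle. The result is either complete or of type 21, 22 or 23.

- Adding any edge to type 21 creates a diamond, so this case cannot occur.
- In type 22, the added edge must be a second link disjoint from the first. The graph then contains type 12.
- In type 23, the added edge must be 15 or, symmetrically, 35. Adding 15 and deleting 12 gives type 10.

A larger non-bipartite graph can be reduced to nine edges, and then eight, while keeping an odd cycle. If the last step produces the lollipop, delete the far edge of the tail instead. Finally, a bipartite graph on six vertices has at most nine edges.

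**Result 3.** *No set of six or fewer observables is complete. A set of seven is complete exactly when it is one of the 4500 sets of types 1–12. A set of eight or more is complete exactly when its graph is neither bipartite nor the lollipop. Every complete set contains a complete set of seven, and any ten observables are complete.*

The incomplete sets of eight are 120 lollipops, 90 copies of $K_{3,3}$ minus an edge, and 15 copies of $K_{2,4}$. The incomplete sets of nine are the 10 copies of $K_{3,3}$. The number of complete sets is thus

$$
4500+6210+4995+4944=20649,
$$

where the last term counts all sets of ten or more.

Apart from type 24, there are $1920+225+10=2155$ incomplete sets of seven or more observables. Each contains one of types 13–23, so it has at most two solutions almost everywhere, and $\iota$ exchanges them.

Any likelihood that depends only on the measured observables is invariant under $\iota$, as is $\mu$. The two solutions are therefore equally probable. Revealing which one is correct would double $p$ on one half of amplitude space and remove it from the other, raising $I$ by one.

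**Result 4.** *For each of these 2155 sets, almost every point has exactly one partner with the same observables. For any data and any errors, the two are equally probable, and the ambiguity costs exactly one bit.*

### E. Information gain for small errors

Let the errors shrink in fixed ratios, $\sigma_e=\sigma s_e$, with data $y_e=x_e(a_*)+\sigma_e\nu_e$ and fixed offsets $\nu_e$. We use Laplace's method, as in the Bayesian asymptotics of Ref. [15]. Rescale the observables by $s_e$, so that all errors equal $\sigma$.

For almost every $a_*$, Section III A shows that $f$ is a submersion onto $X$ near all solutions. By compactness, it carries $\mu$ to a continuous positive density $\varrho$ on $X$ near $f(a_*)$. Since $p$ depends only on $f(a)$, the information gain is an integral over $X$.

Parametrize $X$ locally by its orthogonal projection $\sigma v$ onto the tangent space. Then $\chi^2\ge|v-\nu_\parallel|^2$, and $\chi^2\to|v-\nu_\parallel|^2+|\nu_\perp|^2$ as $\sigma\to0$. Contributions from outside this neighborhood are exponentially small. Dominated convergence gives

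$$
I=-\frac r2\log_2(2\pi e\sigma^2)-\log_2\varrho(f(a_*))+o(1). \tag{8}
$$

The limiting distribution of the amplitudes has positive density on the whole solution set. For an incomplete set, $D$ therefore tends to a positive limit.

For $r=6$, introduce the Fisher matrix $\Phi=\sum w_e\nabla x_e\nabla x_e^{\mathsf T}$ in the original units. Gradients are taken in the metric defined by $u$, in which amplitude space has volume $\pi^3/6$. Each solution contributes $(6/\pi^3)[\det(\sigma^2\Phi)]^{-1/2}$ to $\varrho$, and by Result 4 the contributions of two partners are equal. If the solution is unique, the rescaled distribution and its second moments converge to those of a Gaussian, so $D=\mathrm{tr}\,\Phi^{-1}\,[1+o(1)]$.

**Result 5.** *For any set of seven or more observables, except type 24, and almost every $a_*$,*

$$
I=\tfrac12\log_2\det\Phi(a_*)-\log_2(48e^3)-\log_2n+o(1), \tag{9}
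$$

*where $n=1$ if the set is complete and $n=2$ otherwise. For a complete set,*

$$
I-I_0(D)\ \longrightarrow\ 3\log_2\frac{\tfrac16\mathrm{tr}\,\Phi^{-1}}{(\det\Phi^{-1})^{1/6}} . \tag{10}
$$

*For every incomplete set and almost every $a_*$, the gain $I$ diverges while $D$ tends to a positive limit.*

For uniformly complete sets with equal errors, Eq. (4) places the eigenvalues of $\sigma^2\Phi$ in $[4,8]$. The right side of Eq. (10) is convex in their logarithms, so its maximum occurs with $j$ eigenvalues equal to 4 and the rest equal to 8. Its value there is $3\log_2(1+j/6)-j/2$, which is below 0.26 bits for every $j$.

## IV. Comparison with the 21-Bit Rule

The analytic estimate in Ref. [7] used a Gaussian in seven directions on the unit sphere of amplitudes. One of those directions is the overall phase, which no observable constrains. It accounts for

$$
\log_2\frac{2\pi}{0.05\sqrt{2\pi e}}=4.93\ \text{bits},
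$$

the difference between that estimate and Eq. (2). Thus 21 bits are not necessary. Whether they are sufficient depends on the set, as Table II shows.

**Table II.** The meaning of information gain for all nonempty sets.

| Class | Sets | What the information gain guarantees |
|---|---|---|
| Uniformly complete | 192 | Extraction at all amplitudes, by Eq. (6) |
| Other complete sets | 20457 | Extraction at almost all amplitudes, with an amplitude-dependent excess given by Eq. (10); no fixed threshold |
| Incomplete | 12118 | No unique extraction, at almost all amplitudes |

For the first class the rule is now proved under a checkable condition. With equal errors $\sigma$ and $\sigma\sqrt{\chi^2_{\min}}\le0.19$, Eq. (5) gives $\Lambda<3.11$, so 21 bits ensure $D\le0.015$. One of the six smallest sets in this class is

$$
\{B,R,F,H,C_x,C_z,O_x,O_z,L_x,L_z\}.
$$

All three complete sets simulated in Ref. [7] belong to the second class. The smallest, $\{B,R,T,F,G,L_x,T_x\}$, is of type 6. The second class also contains the set of all eleven single-spin, beam-target and beam-recoil observables, because the omitted $T_x$ and $L_z$ commute.

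The 900 sets of types 1–4 contain no three commuting observables, so no change of basis turns them into Chiang–Tabakin sets. An example is $\{B,E,F,G,C_x,C_z,O_z\}$. Types 5–12 do contain such a triple, and become sets of the kind studied in Refs. [3,4] after relabelling.

The third class includes $\{B,R,T,E,H,C_x,O_z,L_x,T_z\}$, whose graph is $K_{3,3}$. Its information gain grows by six bits whenever small errors are halved, and so eventually passes any threshold. Its two solutions nevertheless remain equally probable.

## V. Conclusions

The information gain needed to extract the photoproduction amplitudes has a sharp lower bound, which is about 16 bits at the customary accuracy. A bound in the opposite direction holds at all amplitudes exactly when the omitted observables anticommute in pairs. An experiment designed around one of these 192 sets can certify its accuracy from its information gain, its errors and its minimum $\chi^2$.

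For any other choice, completeness can be read from a graph on six vertices. This check cannot be replaced by a count of bits, since a twofold ambiguity costs only one of them.

The results concern a single bin and, apart from Results 1, 3 and 4, assume independent Gaussian errors. For the second class in Table II, the evaluation of the excess information is asymptotic.

## Appendix: The Matrix of Observables

Identify $a_1,\dots,a_4$ with the components along $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, and let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, and $l,m\in\{1,2,3\}$, define

$$
\Gamma_{ij}=\tau_k\otimes\mathbb 1,\qquad
\Gamma_{i+3,j+3}=\mathbb 1\otimes\tau_k,\qquad
\Gamma_{l,m+3}=\tau_l\otimes\tau_m,
$$

extended antisymmetrically. Their expectation values reproduce Eq. (1) with the definitions of Ref. [7]. For example, $J_{13}=2\,\mathrm{Im}(a_1a_3^*+a_2a_4^*)=G$.

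For distinct indices, $\Gamma_{ij}\Gamma_{jk}=-\mathrm i\,\Gamma_{ik}$, while matrices on disjoint edges commute. This is the standard isomorphism $su(4)\cong so(6)$, under which pure spinors correspond to orthogonal complex structures [16].

At $a=(1,0,0,0)$, the only nonzero entries above the diagonal are $J_{12}=J_{45}=J_{36}=1$. This matrix is orthogonal with Pfaffian 1, and its $SO(6)$ orbit consists of all antisymmetric matrices with these properties. The correspondence is one-to-one because the observables determine $aa^\dagger$.

The relation $[\Omega,aa^\dagger]=0$ becomes $[\omega,J]=0$. When it holds, a rotation brings $J$ to the form above and leaves $\omega$ with entries $\theta_1,\theta_2,\theta_3$ on the same three edges. Then

$$
\Omega=\theta_1\,\tau_3\otimes\mathbb 1+\theta_2\,\mathbb 1\otimes\tau_3+\theta_3\,\tau_3\otimes\tau_3 .
$$

The other three eigenvalues differ from that of $a$ by $-2(\theta_i+\theta_j)$, which proves Eq. (7).

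## References

[1] I. S. Barker, A. Donnachie and J. K. Storrow, Nucl. Phys. B **95**, 347 (1975).

[2] G. Keaton and R. Workman, Phys. Rev. C **53**, 1434 (1996).

[3] W.-T. Chiang and F. Tabakin, Phys. Rev. C **55**, 2054 (1997).

[4] K. Nakayama, Phys. Rev. C **100**, 035208 (2019).

[5] Y. Wunderlich, P. Kroenert, F. Afzal and A. Thiel, Phys. Rev. C **102**, 034605 (2020); Y. Wunderlich, Phys. Rev. C **104**, 045203 (2021).

[6] X. Ma et al., Phys. Rev. A **93**, 032140 (2016).

[7] D. G. Ireland, Phys. Rev. C **82**, 025204 (2010).

[8] T. Vrancx, J. Ryckebusch, T. Van Cuyck and P. Vancraeyveld, Phys. Rev. C **87**, 055205 (2013); J. Nys, T. Vrancx and J. Ryckebusch, J. Phys. G **42**, 034016 (2015).

[9] J. Nys, J. Ryckebusch, D. G. Ireland and D. I. Glazier, arXiv:1603.02001.

[10] Y. Wunderlich and F. Tabakin, arXiv:2611.35344.

[11] C. E. Shannon, IRE Natl. Conv. Rec. **7** (4), 142 (1959).

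[12] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Chaps. 2 and 9.

[13] S. T. Flammia, A. Silberfarb and C. M. Caves, Found. Phys. **35**, 1985 (2005); J. Finkelstein, Phys. Rev. A **70**, 052107 (2004).

[14] R. Connelly, Discrete Comput. Geom. **33**, 549 (2005).

[15] B. S. Clarke and A. R. Barron, IEEE Trans. Inf. Theory **36**, 453 (1990).

[16] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry* (Princeton University Press, 1989), Chap. IV.
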